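\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\pgl}{\mathfrak{pgl}}
\newcommand{\psl}{\mathfrak{psl}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Symp}{Sp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
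\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{setting}[theorem]{Setting}
\numberwithin{equation}{section}

\begin{document}

\title{Subgroup schemes with an irreducible group of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over an algebraically closed field of characteristic $p\geq 7$, we determine all subgroup schemes of $\GL(V)$ whose rational points act irreducibly, with no bound on $\dim V$, and all subgroup schemes of a reductive group that contain a smooth connected irreducible subgroup. They arise from Frobenius kernels of smooth subgroups by taking products and kernels of characters.
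\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this article is to describe the non-reduced structures that an irreducible subgroup of a reductive group $G$ can carry. In positive characteristic a homogeneous space $G/H$ is not determined by the rational points of its stabilizer, and one has to find all subgroup schemes $H$ with a given reduced part. This problem has been solved for $G=\SL_2$ \cite{Kno95}. Sometimes with restrictions on small primes, it has also been solved when $H$ contains a Borel subgroup \cite{Wen93,HL93,Mac23}, a maximal torus \cite{Sop09}, or a maximal unipotent subgroup \cite{MT25}. In these three cases $H$ is described by means of root subgroups.

We treat a case at the other extreme, where the points of $H$ lie in no proper parabolic subgroup. They may form a finite group, so that neither tori nor root subgroups are available. The structure theorems of Deligne \cite{Del14} and Balaji--Deligne--Parameswaran \cite{BDP17} require $p$ to be large compared with the rank and $H$ to be infinitesimally saturated. The closest results on Lie algebras are those of Herpel--Stewart \cite{HS16} on smoothness of normalizers, again for $p$ large compared with the rank, and of Premet--Stewart \cite{PSt19} on maximal subalgebras in exceptional types. As far as we know, the problem was open already for $\GL(V)$.

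\smallskip

Let $G$ be a connected reductive group over an algebraically closed field $k$ of characteristic $p>0$. A subgroup of $G(k)$ is \emph{irreducible in $G$} if it lies in no proper parabolic subgroup. There is an evident way of thickening a smooth subgroup. We call a subgroup scheme $S\subset G$ \emph{standard} if
\begin{equation}\label{eq: standard}
S=N_1N_2\cdots N_r\,S_{\red},
\end{equation}
where $G\supset G_1\supset\dots\supset G_r\supset S_{\red}$ is a chain of smooth subgroups and $N_i$ is an infinitesimal normal subgroup of $G_i$. Any such product is a subgroup scheme, because each factor is normalized by the following ones. If $S(k)$ is irreducible, the identity components $G_i^\circ$ are reductive, and the $N_i$ are kernels of purely inseparable isogenies, which are classified by root data. Some thickenings, however, are of a different nature.

\begin{example}\label{ex: Heisenberg}
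Let $p\geq 7$ and $W=k[x]/(x^p)$. The operators $1$, $x$ and $\partial=d/dx$ span a restricted Heisenberg algebra, which is the Lie algebra of a subgroup scheme $A\subset\GL(W)$ of height one. For the symmetric form $b(x^i,x^j)=\delta_{ij}\,i!$, the operators $x$ and $\partial$ are adjoint to each other. Give $W\oplus W$ the symplectic form $b(v,w')-b(w,v')$, and embed $\GL(W)$ in $G=\Symp_{2p}$ by $g\mapsto(g,(g^*)^{-1})$.

Let $\Gamma$ be generated by the torus $\{x^i\mapsto st^ix^i\}$ of $\GL(W)$ and by $(v,w)\mapsto(w,-v)$. Then $\Gamma$ normalizes $A$. The $\Gamma$-stable subspaces are sums of the non-degenerate planes $kx^i\oplus kx^i$, so $\Gamma$ is irreducible in $G$. Yet the identity component of $H=A\Gamma$ is solvable and non-commutative.
\end{example}

Our main result shows that this cannot happen in $\GL(V)$, nor for connected irreducible subgroups, however small $p\geq7$ is compared with the rank.

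\begin{theorem}[{Theorem~\ref{th: general} and Proposition~\ref{prop: admissible}}]\label{th: main}
Assume that $p\geq7$. Let $H$ be a subgroup scheme of $G$ satisfying one of the following conditions:
\begin{enumerate}[\rm(a)]
\item $H(k)$ acts irreducibly on some faithful $G$-module;
\item $H_{\red}^\circ(k)$ is irreducible in $G$;
\item $H(k)$ is irreducible in $G$ and $p>\rk(G)+1$.
\end{enumerate}
Then there is a standard subgroup $S\supset H$ with $S_{\red}=H_{\red}$ such that $H^\circ$ is an intersection of kernels of characters of $S^\circ$.
\end{theorem}

One can take $r\leq\dim G$ in \eqref{eq: standard}, whatever the height of $H$. The characters cannot be omitted (Example~\ref{ex: characters}). The classification of these subgroup schemes is thereby reduced to that of smooth subgroups:

\begin{corollary}[{Corollary~\ref{cor: classification}}]
Assume that $p\geq7$, and let $L\subset G$ be a smooth subgroup satisfying {\rm(a)}, {\rm(b)} or {\rm(c)}. The subgroup schemes of $G$ with reduced part $L$ are exactly the groups
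\[
\Bigl(\bigcap_{\chi\in M}\ker\chi\Bigr)\cdot L,
\]
where $S$ is a standard subgroup with $S_{\red}=L$, and $M\subset X^*(S^\circ)$ is an $L(k)$-stable group of characters that are trivial on $L^\circ$.
\end{corollary}

In particular, the subgroup schemes containing a smooth connected irreducible subgroup of a semisimple group form a countable set (Corollary~\ref{cor: countable}), as do those containing a Borel subgroup.

\begin{remark}
Two cases are not settled here.
\begin{itemize}
\item We prove nothing for $p\leq5$.
\item For $7\leq p\leq\rk(G)+1$, irreducibility of $H(k)$ in $G$ does not suffice in general, by Example~\ref{ex: Heisenberg}. Our proof shows that any exception involves a simple subgroup of type $A_{n-1}$ with $p\mid n$ (Definition~\ref{def: admissible}), but we do not list the exceptions.
\end{itemize}
\end{remark}

As an illustration, let $G=\SL_n$ with $n$ even and $4\leq n<p$, where $p\geq 7$, and let $L$ be the image of $\SL_2$ acting on binary forms of degree $n-1$. Its smooth connected overgroups are $L$, $\Symp_n$ and $\SL_n$ \cite{Sei87}. Their infinitesimal normal subgroups are their Frobenius kernels, which have no non-trivial characters. So the subgroup schemes with reduced part $L$ are the products ${}_a\!\SL_n\cdot\,{}_b\!\Symp_n\cdot L$ with $0\leq a\leq b$, where a left index denotes a Frobenius kernel.

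\subsection{Outline of the article}
Section~\ref{sec: irreducible} introduces a condition, admissibility, which follows from each of (a), (b), (c) and passes to smooth subgroups. In Section~\ref{sec: Lie} we use it to control $\Lie(H)$, relying on theorems of Premet and of Levy--McNinch--Testerman. Section~\ref{sec: normalizers} shows that the relevant subalgebras have smooth normalizers. In Section~\ref{sec: main} we deduce that, modulo a normal subgroup of $G$, the group $H$ lies in a smooth subgroup of smaller dimension, and we conclude by induction. The method of first determining the Lie algebra, and then recovering $H$ through characters of a larger subgroup, is also used for horospherical subgroups in \cite{MT25}.

\subsection{Notation and setting}
From now on $p\geq7$. Groups are affine group schemes of finite type over $k$, and subgroups are closed subgroup schemes, except that $\Gamma$ always denotes an abstract group. Reductive, semisimple, simple and parabolic groups are smooth and connected; a simple group may have a finite centre. For the sake of the induction, $G$ now denotes a smooth group, possibly disconnected, such that $G^\circ$ is reductive. A group $\Gamma\subset G(k)$ is \emph{irreducible in $G$} if it normalizes no proper parabolic subgroup of $G^\circ$. Standard subgroups are defined by \eqref{eq: standard}.

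We write ${}_mA$ for the $m$-th Frobenius kernel of a group $A$ and $\D(A)$ for its derived subgroup, and call $A$ \emph{perfect} if $\D(A)=A$. An element of a restricted Lie algebra is \emph{nilpotent} if an iterate of the $p$-map kills it. The following facts can be found in \cite{DG70,Mil17} and will be used freely.
\begin{itemize}
\item One has $A={}_mA\cdot A_{\red}$ for $m$ large. A subgroup normalized by the $k$-points of a smooth group is normalized by that group.
\item A quotient map $A\to B$ sends $\D(A)$ onto $\D(B)$. If $A$ is connected, so is $\D(A)$. If $Z$ is central in $ZA$, then $\D(ZA)=\D(A)$. An extension of perfect groups is perfect.
\item The map $E\mapsto\Lie(E)$ is an inclusion-preserving bijection from the subgroups of ${}_1G$ to the restricted subalgebras of $\Lie(G)$. The group $E$ and its Lie algebra have the same scheme-theoretic normalizer \cite[II, \S7]{DG70}.
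\item If $E\subset G$ is diagonalizable, then $N_G(E)$ is smooth and $N_G(E)^\circ$ centralizes $E$.
\end{itemize}

\section{Irreducible groups and admissibility}\label{sec: irreducible}

\subsection{Two consequences of irreducibility}

\begin{lemma}\label{lem: BT}
Let $\Gamma$ be irreducible in $G$. Then $\Gamma$ normalizes no non-trivial smooth connected unipotent subgroup of $G$. If $G'\subset G$ is a smooth subgroup containing $\Gamma$, then $G'^\circ$ is reductive and $\Gamma$ is irreducible in $G'$.
\end{lemma}

\begin{proof}
By the theorem of Borel and Tits \cite{BT71}, a smooth connected unipotent subgroup $U\subset G^\circ$ lies in the unipotent radical of a parabolic subgroup that is stable under all automorphisms of $G^\circ$ preserving $U$. This gives the first assertion. The second follows by applying it to the unipotent radicals of $G'^\circ$ and of its parabolic subgroups.
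\end{proof}

The next lemma is a familiar use of Kempf's instability theory; compare \cite{McN07}.

\begin{lemma}\label{lem: Kempf}
Let $\Gamma$ act by automorphisms on a semisimple group $K$, preserving no proper parabolic subgroup. Let $\fa$ be a finite-dimensional $\Gamma$-module and $\varphi\colon\fa\to\Lie(K)$ an equivariant linear map. Then the $K$-orbit of $\varphi$ in $\Hom(\fa,\Lie(K))$ is closed. In particular, $\varphi=0$ if its image lies in the Lie algebra of the unipotent radical of a Borel subgroup.
\end{lemma}

\begin{proof}
Measure cocharacters by $\|\lambda\|^2=\sum_\alpha\langle\alpha,\lambda\rangle^2$, the sum running over the roots; this is invariant under $\Aut(K)$. Suppose that the orbit is not closed. By \cite[Theorem~3.4]{Kem78}, the cocharacters that optimally drive $\varphi$ into the unique closed orbit of $\overline{K\varphi}$ all define the same parabolic subgroup $P$. It is proper because $K$ is semisimple. The group $\Gamma$ acts on $\Hom(\fa,\Lie(K))$ compatibly with its action on $K$, and it fixes $\varphi$. So it preserves $P$, a contradiction. In the last assertion, the closure of the orbit contains $0$.
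\end{proof}

\subsection{Admissible groups}
Call a simple group \emph{critical} if it has type $A_{n-1}$ with $p\mid n$. For a critical subgroup $K\subset G$, let $\Gamma_K^+$ be the group of elements of $\Gamma$ that normalize $K$ and induce an inner automorphism of it. This group maps to $\PGL_n(k)$, so it acts on the set of subspaces of $k^n$.

\begin{definition}\label{def: admissible}
The group $\Gamma$ is \emph{large on $K$} if $\Gamma_K^+$ stabilizes no subspace of $k^n$ of dimension $i$ with $2\leq i\leq n-2$. It is \emph{admissible in $G$} if it is irreducible in $G$, and large on every critical simple factor of every reductive subgroup of $G$ that it normalizes.
\end{definition}

By Lemma~\ref{lem: BT}, an admissible group remains admissible in any smooth subgroup containing it.

\begin{proposition}\label{prop: admissible}
Under each of the conditions {\rm(a)}, {\rm(b)}, {\rm(c)} of Theorem~\ref{th: main}, the group $\Gamma=H(k)$ is admissible in $G$.
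\end{proposition}

\begin{proof}
Under (c), the group $G$ has no critical subgroup. Under (b), the connected group $H^\circ_{\red}$ normalizes each simple factor $K$ in question and acts on it by inner automorphisms. By Lemma~\ref{lem: BT} it normalizes no proper parabolic subgroup of $K$, so $\Gamma$ is large on $K$.

Assume (a), and let $V$ be the faithful module. The unipotent radical of a proper parabolic subgroup has a non-zero proper space of fixed vectors in $V$. Hence $\Gamma$ is irreducible in $G$. Let $K_1\cdots K_s$ be a semisimple subgroup normalized by $\Gamma$, with simple factors $K_l$, and suppose that $K=K_1$ is critical. The module $V$ is semisimple over this subgroup, because its socle is $\Gamma$-stable. Choose an isotypic component
\[
V_1=L_1\otimes\dots\otimes L_s\otimes k^m
\]
on which $K$ acts non-trivially, where $L_l$ is a simple $K_l$-module. Its stabilizer $\Gamma_1\subset\Gamma$ acts irreducibly on $V_1$. Let $\Gamma_0$ be the normalizer of $K$ in $\Gamma_1$. It normalizes the algebra $\End(L_1)$ spanned by $K(k)$, so it acts projectively on $L_1$.

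This action is irreducible. Indeed, suppose that $\Gamma_0$ stabilizes a non-zero proper subspace $U_1\subset L_1$. Then the intersection of the $\Gamma_1$-translates of $U_1\otimes L_2\otimes\dots\otimes L_s\otimes k^m$ has the form $U_1\otimes U_2\otimes\dots\otimes U_s\otimes k^m$ with all $U_l\neq0$. This is a non-zero proper $\Gamma_1$-submodule of $V_1$, which is impossible.

The group $\Gamma_0^+=\Gamma_0\cap\Gamma_K^+$ has index at most $2$ in $\Gamma_0$. If the index is $2$, then $L_1$ is isomorphic to its twist by a graph automorphism, that is, to its dual. By Clifford's theorem, $L_1$ therefore has length at most $2$ over $\Gamma_0^+$, and has length $1$ unless it is self-dual.

Suppose that $\Gamma_K^+$ stabilizes a subspace of $k^n$ of dimension $i$, with $2\leq i\leq n-2$. Let $P\subset K$ be the corresponding maximal parabolic subgroup. Then $\Gamma_0^+$ acts on $K$ through $P(k)$, so it preserves the filtration of $L_1$ by the weights of a cocharacter defining $P$. Write the highest weight of $L_1$ as $\lambda_1\geq\dots\geq\lambda_n$, with $\lambda_1>\lambda_n$. All its permutations are weights, so the filtration has at least as many steps as there are distinct sums of $i$ of the $\lambda_l$.

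There are at least two such sums, so $L_1$ is self-dual. Its highest weight is then not a multiple of the first or the last fundamental weight, which means that $\lambda_1>\lambda_{n-1}$ and $\lambda_2>\lambda_n$. Adding a fixed sum of $i-2$ of the entries $\lambda_3,\dots,\lambda_{n-2}$ to
\[
\lambda_{n-1}+\lambda_n<\lambda_1+\lambda_n<\lambda_1+\lambda_2
\]
gives three distinct sums, a contradiction.
\end{proof}

\section{Stable Lie subalgebras have a toral centre or a classical derived algebra}\label{sec: Lie}

In this section and the next we work in the following situation.

\begin{setting}\label{setting}
The group $G^\circ=\prod_jG_{(j)}$ is a product of simple adjoint groups. The group $\Gamma\subset G(k)$ is irreducible in $G$ and large on each critical $G_{(j)}$. We put $\g=\Lie(G)=\bigoplus_j\g_j$, write $\Gamma_j$ for the normalizer of $G_{(j)}$ in $\Gamma$, and write $\Gamma_j^+$ for the subgroup acting on $G_{(j)}$ by inner automorphisms.
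\end{setting}

The group $\Gamma_j$ preserves no proper parabolic subgroup $P\subset G_{(j)}$. Otherwise the product of the $\Gamma$-conjugates of $P$ and of the remaining factors would be normalized by $\Gamma$. So Lemma~\ref{lem: Kempf} applies to $\Gamma_j$ and $G_{(j)}$.

If $G_{(j)}=\PGL_n$ is critical, each element of $\Gamma_j$ acts on it through an automorphism of $\GL_n$, which is inner or the composite of an inner automorphism with the inverse transpose. Thus $\Gamma_j$ acts on the restricted Lie algebra $\gl_n$. It acts on the scalars by $\pm1$, and $\Gamma_j^+$ acts on them trivially.

\subsection{Nilpotent subalgebras}
Since $p\geq7$, the prime $p$ is very good and is not a torsion prime for any non-critical simple group. We need the following result in that case.

\begin{theorem}[{\cite{LMT09}}]\label{th: LMT}
Let $K$ be a semisimple group for which $p$ is not a torsion prime. Every subalgebra of $\Lie(K)$ consisting of nilpotent elements lies in the Lie algebra of the unipotent radical of a Borel subgroup.
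\end{theorem}

\begin{proposition}\label{prop: nilpotent}
In Setting~\ref{setting}, a $\Gamma_j$-stable commutative subalgebra $\fa\subset\g_j$ consisting of nilpotent elements is zero. The same holds for $\Gamma$-stable subalgebras of $\g$.
\end{proposition}

\begin{proof}
The second assertion follows from the first by projecting to each $\g_j$. If $G_{(j)}$ is not critical, the first follows from Theorem~\ref{th: LMT} and Lemma~\ref{lem: Kempf}.

Let $G_{(j)}=\PGL_n$ be critical, and suppose that $\fa\neq0$. Replacing $\fa$ by the kernel of the $p$-map on the restricted subalgebra it generates, we may assume that the $p$-map vanishes on $\fa$. Each element of $\fa$ then has a unique lift $u\in\gl_n$ with $u^p=0$. The bracket of two lifts is a scalar, $[u,v]=\omega(u,v)\cdot1$, so Jacobson's formula gives $(u+v)^p=0$. Hence the lifts form a $\Gamma_j$-stable subspace $U\subset\gl_n$, with an alternating form $\omega$.

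The radical of $\omega$ is $\Gamma_j$-stable and consists of commuting nilpotent matrices, so it vanishes by Lemma~\ref{lem: Kempf}. Thus $U$ has a basis $x_1,\dots,x_a,\partial_1,\dots,\partial_a$ whose elements satisfy the Weyl relations and have $p$-th power zero. These relations define the matrix algebra $\End(W)$, where $W=k[x_1,\dots,x_a]/(x_1^p,\dots,x_a^p)$. Therefore $k^n=W\otimes k^m$, and $U$ generates the algebra $R=\End(W)\otimes1$.

Let $s\in R$ be the involution given by $x_i\mapsto-x_i$ on $W$. Conjugation by $s$ is $-1$ on $U$, and this characterizes $s$ in $R^\times$ up to a scalar. The two eigenspaces of $s$ have the distinct dimensions $m(p^a\pm1)/2$. Hence every element of $\GL_n(k)$ normalizing $U$ commutes with $s$. So $\Gamma_j^+$ stabilizes both eigenspaces. They have dimension at least $3$, which contradicts largeness.
\end{proof}

\subsection{Classical Lie algebras}
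Let $K\neq1$ be a semisimple adjoint group with simply connected cover $\widetilde K$. We call $\e=[\Lie(K),\Lie(K)]$ a \emph{classical} Lie algebra; the exceptional types are included. It is a direct sum of simple ideals, one for each simple factor of $K$. It is the image of $\tilde\e=\Lie(\widetilde K)$ in $\Lie(K)$, and it contains all nilpotent elements of $\Lie(K)$. We collect the known results that we need.

\begin{theorem}\label{th: classical}
Recall that $p\geq7$.
\begin{enumerate}[\rm(1)]
\item\label{it: der} One has $\Der(\e)=\Lie(K)$. Hence the group scheme $\Aut(\e)$ is smooth, with identity component $K$.
\item\label{it: central} The Lie algebra $\tilde\e$ is perfect and all its central extensions split.
\item\label{it: pairing} There is a perfect pairing $\tilde\e\times\Lie(K)\to k$ which is invariant under $\Aut(K)$.
\item\label{it: Premet} {\rm(Premet)} Let $\h\neq0$ be a finite-dimensional Lie algebra with no element $c\neq0$ such that $(\ad c)^2=0$. Then $\e\subset\h\subset\Der(\e)$ for some classical $\e$. In particular $\e=[\h,\h]$.
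\end{enumerate}
\end{theorem}

For \ref{it: der} and \ref{it: Premet} see \cite{Pre86} and the survey \cite{PS06}; for \ref{it: central} see \cite{vdK73}. On each simple factor, the pairing in \ref{it: pairing} is the reduction of the integral Killing form divided by twice the dual Coxeter number. In type $A$ it is the trace pairing between $\mathfrak{sl}_m$ and $\pgl_m$.

\begin{proposition}\label{prop: dichotomy}
In Setting~\ref{setting}, let $\h\neq0$ be a $\Gamma$-stable restricted subalgebra of $\g$, with centre $\z$. If $\z\neq0$, then $\z$ is the Lie algebra of a diagonalizable subgroup of height one. If $\z=0$, then $[\h,\h]$ is classical and is a restricted subalgebra of $\g$.
\end{proposition}

\begin{proof}
The centre $\z$ is restricted. Its nilpotent elements form a $\Gamma$-stable subspace, which vanishes by Proposition~\ref{prop: nilpotent}. So the $p$-map is bijective on $\z$, and $\z$ corresponds to a product of copies of $\boldsymbol\mu_p$.

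Assume that $\z=0$, and let $\Sigma=\{c\in\h\mid(\ad_\h c)^2=0\}$. For $c\in\Sigma$ and $x\in\h$ we have
\[
0=\ad[c,[c,x]]=-2\,(\ad c)(\ad x)(\ad c).
\]
Expanding $(\ad[c,d])^2$ then shows that $[c,d]\in\Sigma$ for all $c,d\in\Sigma$. By Jacobson's theorem on weakly closed sets of nilpotent operators \cite[Chapter~II, \S2]{Jac62}, the span $\fc$ of $\Sigma$ is a subalgebra acting on $\h$ by strictly triangular matrices. Since $\z=0$, the elements of $\fc$ are nilpotent. If $\fc\neq0$, its centre is non-zero and $\Gamma$-stable, contradicting Proposition~\ref{prop: nilpotent}.

So $\Sigma=0$, and $\e=[\h,\h]$ is classical by Theorem~\ref{th: classical}\,\ref{it: Premet}. The embedding $\h\subset\Der(\e)$ respects $p$-maps, and $\e$ is restricted in $\Der(\e)=\Lie(K)$, being the image of $\tilde\e$. Hence $\e$ is restricted in $\h$.
\end{proof}

\section{Stable classical subalgebras have smooth normalizers}\label{sec: normalizers}

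We keep Setting~\ref{setting} and fix a $\Gamma$-stable restricted subalgebra $\e\subset\g$ which is classical. Let $K=\Aut(\e)^\circ$. The group $\Gamma$ acts on $\e$, hence on $K$, on $\widetilde K$ and on $\tilde\e$. Since $\e$ has trivial centre, its $p$-map is the one coming from $\Lie(K)$. Let $\rho_j\colon\e\to\g_j$ be the projection. It is $\Gamma_j$-equivariant, so its $G_{(j)}$-orbit in $\Hom(\e,\g_j)$ is closed by Lemma~\ref{lem: Kempf}. We shall prove the following two statements for every $j$:
\begin{enumerate}
\item[$(\mathrm C_j)$] the scheme-theoretic centralizer of $\rho_j(\e)$ in $G_{(j)}$ is smooth;
\item[$(\mathrm R_j)$] for every $\kappa\in K(k)$, the map $\rho_j\circ\kappa$ is $G_{(j)}(k)$-conjugate to $\rho_j$.
\end{enumerate}

\subsection{The non-critical factors}
The finiteness argument in the next proof is a Lie algebra version of an idea of Vinberg \cite{Vin96}; see also \cite{Mar03}.

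\begin{lemma}\label{lem: noncritical}
If $G_{(j)}$ is not critical, then $(\mathrm C_j)$ and $(\mathrm R_j)$ hold.
\end{lemma}

\begin{proof}
In very good characteristic the centralizer of any Lie subalgebra is smooth \cite[Theorem~1.2]{BMRT10}. This gives $(\mathrm C_j)$.

Let $B$ be the algebra of $G_{(j)}$-invariant polynomial functions on $\Hom(\e,\g_j)$. It is finitely generated, and the closed points of $\operatorname{Spec}B$ correspond to the closed orbits. Let $B_0\subset B$ be generated by the non-leading coefficients of the characteristic polynomials of the operators
\begin{equation}\label{eq: words}
\ad\varphi(x_1)\cdots\ad\varphi(x_l)\in\End(\g_j)\qquad(l\geq1,\ x_1,\dots,x_l\in\e),
\end{equation}
viewed as functions of $\varphi$. These generators are homogeneous of positive degree.

If they all vanish at $\varphi$, the operators \eqref{eq: words} form a semigroup of nilpotent operators. By Levitzki's theorem they are simultaneously strictly triangular. The subalgebra generated by $\varphi(\e)$ then consists of nilpotent elements, so the closure of the orbit of $\varphi$ contains $0$ by Theorem~\ref{th: LMT}. Thus the generators of $B_0$ have the vertex as their only common zero in $\operatorname{Spec}B$. By the graded Nakayama lemma, $B$ is finite over $B_0$.

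The values of the functions in $B_0$ at $\rho_j\circ\kappa$ depend only on the composition factors of $\g_j$ as a restricted $\e$-module via $\rho_j\circ\kappa$. There are finitely many simple restricted $\e$-modules. Hence the morphism $K\to\operatorname{Spec}B$ defined by $\kappa\mapsto\rho_j\circ\kappa$ has finite image, and it is constant because $K$ is connected. Finally, composition with $\kappa$ commutes with the action of $G_{(j)}$, so all the maps $\rho_j\circ\kappa$ have closed orbits. These orbits therefore coincide.
\end{proof}

\subsection{The critical factors}
Let $G_{(j)}=\PGL_n$ be critical. By Theorem~\ref{th: classical}\,\ref{it: central}, the composite $\tilde\e\to\e\to\pgl_n$ lifts uniquely to a representation $\sigma\colon\tilde\e\to\gl_n$. By uniqueness, $\sigma$ is $\Gamma_j$-equivariant.

The representation $\sigma$ is semisimple. Indeed, its semisimplification $\sigma'$ is a limit of conjugates of $\sigma$. As the orbit of $\rho_j$ is closed, the map $\e\to\pgl_n$ induced by $\sigma'$ is conjugate to $\rho_j$. By uniqueness of lifts, $\sigma'$ is conjugate to $\sigma$.

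Since $\rho_j$ is restricted, there is a linear form $\xi$ on $\tilde\e$, the $p$-character of $\sigma$, such that
\[
\sigma(x)^p-\sigma(x^{[p]})=\xi(x)^p\cdot1\qquad(x\in\tilde\e).
\]
It is fixed by $\Gamma_j^+$, and fixed up to sign by $\Gamma_j$.

\begin{lemma}\label{lem: pcharacter}
One has $\xi=0$.
\end{lemma}

\begin{proof}
Let $y\in\Lie(K)$ correspond to $\xi$ under the pairing of Theorem~\ref{th: classical}\,\ref{it: pairing}.

\smallskip\noindent
\textbf{Step 1: $y$ is semisimple.} Its nilpotent part $y_{\mathrm{nil}}$ lies in $\e$ and is fixed up to sign by $\Gamma_j$. Proposition~\ref{prop: nilpotent} gives $\rho_j(y_{\mathrm{nil}})=0$. So the components of $y_{\mathrm{nil}}$ vanish on the simple factors of $\e$ on which $\rho_j$ is injective. On the other factors $\rho_j$ is zero, hence so are $\sigma$, $\xi$ and the components of $y$. Thus $y_{\mathrm{nil}}=0$.

\smallskip\noindent
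\textbf{Step 2: a torus normalized by $\Gamma_j^+$.} Suppose that $y\neq0$, and choose a maximal torus $T\subset K$ with $y\in\Lie(T)$. Let $\Phi$ be the root system and $\Phi_0=\{\alpha\in\Phi\mid d\alpha(y)=0\}$. Let $Q$ be the largest central torus of the reductive group $C_K(y)^\circ_{\red}$, whose root system is $\Phi_0$. As $K$ is adjoint, there is a root $\alpha\notin\Phi_0$. Since $p$ is good, $\Z\Phi/\Z\Phi_0$ has no $p$-torsion \cite[I, \S4]{SS70}. So $\alpha$ is not in the rational span of $\Phi_0$, which means that $\alpha$ is non-trivial on $Q$.

The torus $Q$ fixes $\xi$, so it acts on the finite-dimensional algebra
\[
U_\xi=U(\tilde\e)\big/\bigl(x^p-x^{[p]}-\xi(x)^p : x\in\tilde\e\bigr).
\]
Being connected, it preserves each of the finitely many maximal two-sided ideals. The image $R\subset\End(k^n)$ of $U_\xi$ is semisimple, so $Q$ acts on $R$ and preserves its simple factors. This gives a homomorphism from $Q$ to $R^\times/Z(R)^\times$, a product of projective linear groups. The preimage in $R^\times$ of its image is a torus $Q'\subset\GL_n$. The group $\Gamma_j^+$ fixes $y$ and preserves $R$, so it normalizes $Q$ and $Q'$.

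\smallskip\noindent
\textbf{Step 3: a string of $p$ weights.} Let $(e,h,f)$ be a standard $\mathfrak{sl}_2$-triple in $\tilde\e$ attached to $\alpha$. Invariance of the pairing gives $\xi(e)=0$, and shows that $\xi(h)$ is a non-zero multiple of $d\alpha(y)$. Thus $\sigma(e)^p=0$, and we can choose $v\neq0$ with $\sigma(e)v=0$ and $\sigma(h)v=cv$. Since $c^p-c=\xi(h)^p\neq0$, we have $c\notin\F_p$. The relations
\[
\sigma(e)\sigma(f)^iv=i(c-i+1)\,\sigma(f)^{i-1}v
\]
then show that $\sigma(f)^{p-1}\neq0$. Now $Q'$ acts on $\sigma(f)$ by conjugation through a non-trivial character $\beta$. So the weights of $Q'$ in $k^n$ include a string $\mu,\mu+\beta,\dots,\mu+(p-1)\beta$.

The group $\Gamma_j^+$ permutes the weights of $Q'$ in $k^n$, and these generate $X^*(Q')$. It therefore preserves a Euclidean norm on $X^*(Q')\otimes\mathbf R$. A Euclidean norm takes each value at most twice on a line, so it takes at least $(p+1)/2\geq4$ values on the string. Grouping the weight spaces according to the norm, we write $k^n$ as a direct sum of at least four non-zero $\Gamma_j^+$-stable subspaces. The sum of two of them contradicts largeness.
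\end{proof}

\begin{lemma}\label{lem: critical}
If $G_{(j)}$ is critical, then $(\mathrm C_j)$ and $(\mathrm R_j)$ hold.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem: pcharacter}, $\sigma$ is a semisimple restricted representation. The connected group $K$ fixes each of the finitely many isomorphism classes of simple restricted $\tilde\e$-modules. Hence $\sigma\circ\kappa\simeq\sigma$ for all $\kappa\in K(k)$, which gives $(\mathrm R_j)$.

As $\tilde\e$ is perfect, lifts from $\pgl_n$ to $\gl_n$ are unique over any $k$-algebra. So the preimage in $\GL_n$ of the centralizer of $\rho_j(\e)$ is the centralizer of $\sigma(\tilde\e)$. The latter is the unit group of an associative algebra, hence is smooth. This gives $(\mathrm C_j)$.
\end{proof}

\begin{proposition}\label{prop: normalizer}
In Setting~\ref{setting}, the scheme-theoretic normalizer $N_G(\e)$ of a $\Gamma$-stable restricted classical subalgebra $\e\subset\g$ is smooth.
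\end{proposition}

\begin{proof}
By Lemmas~\ref{lem: noncritical} and~\ref{lem: critical}, $(\mathrm C_j)$ and $(\mathrm R_j)$ hold for all $j$. Consider the homomorphism $N_{G^\circ}(\e)\to\Aut(\e)$. Its kernel is the product of the centralizers in $(\mathrm C_j)$, so it is smooth. By the $(\mathrm R_j)$, its image contains $K(k)$, and hence $K$. The image is therefore open in $\Aut(\e)$, and smooth by Theorem~\ref{th: classical}\,\ref{it: der}. So $N_{G^\circ}(\e)$ is smooth, and it is open in $N_G(\e)$.
\end{proof}

\section{Subgroups with admissible points and classification for \texorpdfstring{$p\geq7$}{p>5}}\label{sec: main}

\subsection{The adjoint case}

\begin{proposition}\label{prop: adjoint}
Let $H\subset G$ be a subgroup such that $G=G^\circ H_{\red}$ and $\Gamma=H(k)$ is as in Setting~\ref{setting}. Assume that $G^\circ\neq1$ and that $H$ contains no non-trivial connected perfect normal subgroup of $G$. Then $H$ lies in a smooth subgroup of $G$ of dimension less than $\dim G$.
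\end{proposition}

\begin{proof}
Let $\h=\Lie(H)$. If $\h=0$, then $H$ is itself smooth of dimension $0$. Otherwise we apply Proposition~\ref{prop: dichotomy}. The group scheme $H$ normalizes the centre and the derived algebra of $\h$, since their formation commutes with base change.

If the centre is non-zero, then $H$ normalizes a non-trivial diagonalizable subgroup $E\subset G^\circ$. The group $N_G(E)$ is smooth and its identity component centralizes $E$. Since $G^\circ$ is adjoint, $\dim N_G(E)<\dim G$.

If the centre is zero, then $H\subset N_G(\e)$ with $\e=[\h,\h]$, and $N_G(\e)$ is smooth by Proposition~\ref{prop: normalizer}. Suppose that it has dimension $\dim G$. Then it equals $G$, so the subgroup $E\subset{}_1H$ with Lie algebra $\e$ is normal in $G$. Moreover $E$ is perfect, because $\Lie(\D(E))\supset[\e,\e]=\e$. This contradicts the assumption.
\end{proof}

\subsection{The general case}

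\begin{theorem}\label{th: general}
Let $H\subset G$ be a subgroup such that $\Gamma=H(k)$ is admissible in $G$. Then there is a standard subgroup $S\supset H$ such that
\[
S_{\red}=H_{\red},\qquad\D(S^\circ)=\D(H^\circ),\qquad S^\circ/\D(S^\circ)\text{ is diagonalizable}.
\]
In particular, $H^\circ$ is an intersection of kernels of characters of $S^\circ$.
\end{theorem}

\begin{proof}
We argue by induction on $\dim G$, and we may assume that $G=G^\circ H_{\red}$. Let $N$ be the subgroup generated by all connected perfect normal subgroups of $G$ contained in $H$. It is again connected, perfect, normal in $G$ and contained in $H$. Denote images in $\overline G=G/N$ by a bar. Let $\overline Z$ be the scheme-theoretic centre of the reductive group $\overline G{}^\circ$, and let $Z\subset G$ be its preimage. Put $G^\natural=G/Z$, and let $H^\natural$ be the image of $H$ in $G^\natural$. The identity component of $G^\natural$ is semisimple adjoint.

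\smallskip\noindent
\textbf{Step 1: the case where $\overline G{}^\circ$ is a torus.} This includes the case $\dim G=0$. For $m$ large, $H$ lies in the standard subgroup $S={}_mG\cdot H_{\red}$. The group $S^\circ/N$ is diagonalizable and $N$ is perfect, so $\D(S^\circ)=N=\D(H^\circ)$, as required. From now on we assume that $\dim G^\natural>0$.

\smallskip\noindent
\textbf{Step 2: Proposition~\ref{prop: adjoint} applies to $H^\natural\subset G^\natural$.} A proper parabolic subgroup of $(G^\natural)^\circ$ has as reduced preimage a proper parabolic subgroup of $G^\circ$. So $H^\natural(k)$ is irreducible. Each simple factor of $(G^\natural)^\circ$ is the image, under an isogeny, of a unique simple factor of $G^\circ$. As $p>3$, this isogeny identifies the Dynkin diagrams and the parabolic subgroups of each type. Hence $H^\natural(k)$ is large on each critical factor.

Let $E\subset H^\natural$ be connected, perfect and normal in $G^\natural$, and let $\widetilde E$ be the identity component of its preimage in $\overline G$. Then $\widetilde E\subset\overline Z{}^\circ\overline H{}^\circ$, so $\D(\widetilde E)\subset\overline H$. The group $\D(\widetilde E)$ maps onto $E$. Hence $\widetilde E=(\widetilde E\cap\overline Z)\,\D(\widetilde E)$, and $\D(\widetilde E)$ is perfect. Its preimage in $G$ is thus connected, perfect, normal and contained in $H$, so it equals $N$. Therefore $E=1$.

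\smallskip\noindent
\textbf{Step 3: descent to a smaller group.} By Proposition~\ref{prop: adjoint}, $H^\natural$ lies in a smooth subgroup $J\subset G^\natural$ of smaller dimension. Let $G'$ be the reduced part of the preimage of $J$ in $G$. It is smooth, contains $H_{\red}$ and $Z_{\red}$, and satisfies $\dim G'<\dim G$. Since $J$ is smooth, $G'\to J$ is a quotient map, so the preimage of $J$ is $ZG'$.

Choose $m$ with $Z={}_mZ\cdot Z_{\red}$, and put $N_1={}_mZ$. This is an infinitesimal normal subgroup of $G$, and $H\subset N_1G'$. The subgroup $H'=(N_1H)\cap G'$ therefore satisfies
\begin{equation}\label{eq: descent}
N_1H'=N_1H\qquad\text{and}\qquad H'(k)=\Gamma.
\end{equation}
Since $\Gamma$ is admissible in $G'$, the induction hypothesis gives a standard subgroup $S'\subset G'$ for $H'$. Put $S=N_1S'$. It is standard, contains $H$, and has reduced part $H_{\red}$.

\smallskip\noindent
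\textbf{Step 4: comparison of derived subgroups.} As $N_1$ is infinitesimal, we have $S^\circ=N_1S'^\circ$, and \eqref{eq: descent} gives $N_1H'^\circ=N_1H^\circ$. The image of $N_1$ is central in $\overline G{}^\circ$. Hence
\[
\overline{\D(S^\circ)}=\overline{\D(S'^\circ)}=\overline{\D(H'^\circ)}=\overline{\D(H^\circ)}.
\]
Both $\D(S^\circ)$ and $\D(H^\circ)$ contain $N=\D(N)$, so they are equal. Finally, the commutative group $S^\circ/\D(S^\circ)$ is a quotient of $\overline{N_1}\times S'^\circ/\D(S'^\circ)$, which is diagonalizable.
\end{proof}

Each step of the induction lowers the dimension and adds one factor to $S$, which gives the bound $r\leq\dim G$ in \eqref{eq: standard}.

\subsection{Classification}

\begin{corollary}\label{cor: classification}
Let $L\subset G$ be a smooth subgroup such that $L(k)$ is admissible. The subgroups of $G$ with reduced part $L$ are exactly the groups $\bigl(\bigcap_{\chi\in M}\ker\chi\bigr)\cdot L$, where $S$ is standard with $S_{\red}=L$, and $M\subset X^*(S^\circ)$ is an $L(k)$-stable group of characters that are trivial on $L^\circ$.
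\end{corollary}

\begin{proof}
Given $H$ with $H_{\red}=L$, take $S$ as in Theorem~\ref{th: general}, and let $M$ be the group of characters of $S^\circ$ that are trivial on $H^\circ$. Then $H=H^\circ L$ has the stated form. Conversely, given $S$ and $M$, the intersection of the kernels is normalized by $L(k)$, hence by $L$. Its product with $L$ is a subgroup lying between $L$ and $S$, so its reduced part is $L$.
\end{proof}

\begin{corollary}\label{cor: countable}
Let $G$ be semisimple, and let $L\subset G$ be a smooth connected irreducible subgroup. Only countably many subgroup schemes of $G$ contain $L$.
\end{corollary}

\begin{proof}
Every such subgroup scheme satisfies condition (b), so Corollary~\ref{cor: classification} applies to it. By \cite[Theorem~1]{LT04}, $L$ lies in only finitely many smooth subgroups. A reductive group has countably many infinitesimal normal subgroups, since an isogeny is determined up to isomorphism by its effect on root data. So there are countably many choices of $S$. Each group $X^*(S^\circ)$ is finitely generated, and hence has countably many subgroups.
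\end{proof}

\begin{example}\label{ex: characters}
We show that $H$ itself need not be standard. Let $K=\PGL_p$, let $V$ be its Steinberg module, of dimension $p^{p(p-1)/2}$, and let $G=\SL(V)$. Both $\Gamma=K(\F_p)$ and $\psl_p$ act irreducibly on $V$. The trace $\pgl_p\to k$ defines a $K$-invariant character $\delta\colon{}_1K\to\boldsymbol\mu_p$. Put
\[
A=\{\delta(a)\,a\mid a\in{}_1K\}\subset G\qquad\text{and}\qquad H=A\Gamma.
\]
Then $H$ satisfies (a), and $A\not\subset K$. Suppose that $H=N_1\cdots N_r\Gamma$ is standard, with $N_1\neq1$. Then $A\subset G_1^\circ$, and $\Lie(N_1)$ is a non-zero ideal of $\Lie(A)\simeq\pgl_p$. Its derived algebra is $\psl_p\subset\Lie(K)$, which is therefore normalized by $G_1$. By Theorem~\ref{th: classical}\,\ref{it: der} and Schur's lemma, $G_1^\circ(k)\subset k^\times K(k)$. As $G_1^\circ$ is smooth, connected and contained in $\SL(V)$, it lies in $K$. This contradicts $A\not\subset K$.
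\end{example}

\begin{example}
We finally check that the conclusion of Theorem~\ref{th: main} fails for the subgroup $H\subset\Symp_{2p}$ of Example~\ref{ex: Heisenberg}. Suppose that $H^\circ$ is cut out by characters in $S^\circ$, with $S$ standard and $S_{\red}=H_{\red}$. Then $S^\circ$ is solvable, and so is each $N_i$. The Lie algebra of an adjoint group has no non-zero solvable ideal, so $N_i$ is central in $G_i^\circ$. As $H_{\red}^\circ$ is a torus, $S^\circ$ is commutative, whereas $H^\circ$ is not.

Here $\Gamma$ is not admissible: it normalizes the critical group $\SL(W)$, and its elements acting by inner automorphisms are diagonal on $W$. The step of the proof that breaks down is Proposition~\ref{prop: nilpotent}, for the plane spanned by $x$ and $\partial$ in $\pgl(W)$.
\end{example}

\end{document}
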